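\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wG}{\widehat{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cQ}{\mathcal{Q}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Four-tuples of spinors beyond characteristic zero]{Classifying four-tuples of spinors of a ten dimensional space beyond characteristic zero}
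\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the orbits of $\Spin(10,k)\times\SL(4,k)$ on $\Delta_+\otimes k^4$ for every algebraically closed field $k$ of characteristic different from $2$. This includes the bad primes $3$ and $5$, where new orbits appear. In characteristic $2$ there are infinitely many nilpotent orbits. Over an arbitrary field we put the orbits outside a subset of codimension at least two in bijection with explicitly described classes of quadratic line complexes.
\end{abstract}

\maketitle

\section{Introduction}

Vinberg's theory of $\theta$-groups (\cite{vinberg}) reduces the classification of the orbits of certain representations to questions about graded Lie algebras. The model for such classifications is that of the trivectors of a $9$-dimensional space (\cite{elashvin}). Recently de Graaf, Elashvili and Jibladze (\cite{gej}) treated, with the help of a computer, the group $\Spin(10,\C)\times\SL(4,\C)$ acting on $\Delta_+\otimes\C^4$, where $\Delta_+$ is a half spin module. This module comes from a $\Z/4\Z$-grading of $E_8$. They found nine types of semisimple elements and $145$ nilpotent orbits (we always count the zero orbit), and they tabulated the mixed orbits.

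In positive characteristic Levy (\cite{levy}) extended Vinberg's structure theory to good primes not dividing the order of the grading, which here means $p\geq 7$. The Hesselink strata of the null cone and their closure order do not depend on the characteristic (\cite{cp}, \cite{pt}), but a stratum need not be an orbit. To our knowledge the orbits of four-tuples of spinors have not been classified in any positive characteristic.

In this paper we consider $\wG=\Spin(10,k)\times\SL(4,k)$ acting on $\Delta_+\otimes k^4$. We use the Cartan subspace $\cc$ and the little Weyl group $W_0$ of \cite{gej}, which can be reduced modulo every odd prime. No further computer calculations are needed.

\begin{theorem}\label{thm:main}
Let $k$ be algebraically closed of characteristic $p\neq 2$.
\begin{enumerate}
\item Every semisimple orbit meets $\cc$ in exactly one $W_0$-orbit. The types of semisimple elements are those of Table \ref{tab:ss}. There are nine types if $p=0$ or $p\geq 7$, eight if $p=5$, and eleven if $p=3$.
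\item The orbits with a given nonzero semisimple part are those listed in Section \ref{sec:mixed}. Their number is in the last column of Table \ref{tab:ss}.
\item If $p\neq3$ there are $145$ nilpotent orbits, with the same characteristics, dimensions and closure order as over $\C$. If $p=3$ there are $146$: orbit $22$ of \cite[Table 9]{gej} is replaced by two orbits, of dimensions $55$ and $54$.
\end{enumerate}
The hypothesis on $p$ is necessary: if $p=2$ the null cone contains infinitely many orbits.
\end{theorem}

Part (2) also corrects the complex classification: one family of mixed orbits is missing from \cite[Table 5]{gej}, see \eqref{eq:missing}.

Our second result needs no hypothesis on the field. The spinor quadratic complex of Kuznetsov (\cite{kuz}) attaches a quadratic complex of lines in $\mathbb{P}^3$ to a four-tuple $x$. Over $\C$ Liu and Manivel (\cite{lm}) showed that these complexes satisfy the equation $J=0$ of the Igusa quartic, and they identified the GIT quotient with the moduli space of Kummer surfaces. We view the complex as a quadratic form $Q_x$ in ten variables, lying in the $20$-dimensional space $\cQ$ of quadrics through the Veronese threefold (Section \ref{sec:field} has the definitions). We call $x$ \emph{general} if $Q_x$ has rank at least $9$.

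\begin{theorem}\label{thm:field}
Let $k$ be any field, and let $\Spin(10)$ be split. The map $x\mapsto Q_x$ induces an $\SL(4,k)$-equivariant bijection from the set of $\Spin(10,k)$-orbits of general four-tuples to the set of $Q\in\cQ(k)$ that have rank at least $9$, satisfy $J(Q)=0$, and vanish on a $5$-dimensional subspace defined over $k$. So the general $\wG$-orbits correspond to the $\SL(4,k)$-classes of these $Q$. All stable four-tuples are general, and those that are not general form a subset of codimension at least $2$.
\end{theorem}

When $p=2$ or $k$ is not algebraically closed we do not classify the orbits that are not general.

Section \ref{sec:prelim} has the notation and the facts that we need about Hesselink strata. The semisimple orbits are classified in Section \ref{sec:ss}. In Section \ref{sec:inv} we deduce that in odd characteristic the invariants form a polynomial ring exactly when $p\neq 3$. Section \ref{sec:stab} describes the stabilizers of semisimple elements, and Sections \ref{sec:mixed} and \ref{sec:nilp} treat the mixed and the nilpotent orbits. The last section proves Theorem \ref{thm:field}.

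\section{Preliminaries}\label{sec:prelim}

Until Section \ref{sec:field} the field $k$ is algebraically closed of characteristic $p\geq0$. We assume $p\neq2$ in Sections \ref{sec:ss}--\ref{sec:mixed}.

\subsection{The graded Lie algebra}

Let $G$ be the Chevalley group of type $E_8$ over $k$, with Lie algebra $\g$ and standard maximal torus $T_0$. The coefficient of the sixth simple root, taken modulo $4$, defines a grading $\g=\g_0\oplus\g_1\oplus\g_2\oplus\g_3$. Let $G_0\supset T_0$ be the connected subgroup whose roots are those of degree $0$. It is a quotient of $\wG$, and $\g_1=\Delta_+\otimes k^4$.

Here $\Delta_+=\bigwedge^0U\oplus\bigwedge^2U\oplus\bigwedge^4U$, where $U$ has basis $u_1,\dots,u_5$. We use the notation of \cite{gej} without commas. Thus $(13)\otimes2$ is the product of $u_1\wedge u_3$ and the second basis vector of $k^4$. The module is minuscule, so we may assume that these monomials are, up to sign, the Chevalley basis vectors in $\g_1$. The weight of $(I)\otimes a$ is
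\[\textstyle\sum_{m\in I}\varepsilon_m-\frac12(\varepsilon_1+\dots+\varepsilon_5)+e_a,\]
where $e_1,\dots,e_4$ are the weights of $k^4$. Its scalar product with the weight of $(I')\otimes b$ is $1+\delta_{ab}-\frac12|I\triangle I'|$. We identify characters and cocharacters of $T_0$ by the scalar product, and write $(h_1,\dots,h_5;t_1,\dots,t_4)$ for $\sum h_m\varepsilon_m+\sum t_ae_a$, where $\sum t_a=0$.

If $p\neq2$ we fix $i\in k$ with $i^2=-1$, and let $\theta\in T_0$ act on $\g_j$ by $i^j$. Then $G_0=Z_G(\theta)$, because $G$ is simply connected. The semisimple and nilpotent parts of an element of $\g_1$ lie in $\g_1$.

\subsection{Hesselink strata}

Let $(H,V)$ be $(G,\g)$ or $(G_0,\g_1)$. For a rational cocharacter $\lambda$ of $H$ let $V(\lambda,j)$ be the subspace of weight $j$, and let $x_j$ be the component of $x\in V$ in it. Let $P_\lambda$ be the parabolic subgroup defined by $\lambda$. We call $\lambda$ \emph{optimal} for $x\neq0$ if $x\in V(\lambda,\geq2)$ and $\lambda$ has minimal norm with this property. Let $B_\lambda$ be the set of all $x$ for which $\lambda$ is optimal. The nonempty sets $H\cdot B_\lambda$ are the \emph{strata}. Together with $0$ they partition the null cone. We use the following facts.

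\begin{itemize}
\item[(H1)] All optimal cocharacters of $x$ define the same parabolic subgroup, and each maximal torus of that subgroup contains one of them (\cite{kempf}). So if $x,gx\in B_\lambda$ then $g\in P_\lambda$.
\item[(H2)] An element $x\in V(\lambda,\geq2)$ lies in $B_\lambda$ if and only if $x_2$ is semistable for the subgroup of $Z_H(\lambda)$ generated by its derived subgroup and the cocharacters orthogonal to $\lambda$ (the Kirwan--Ness criterion, see \cite{cp}). So $B_\lambda$ is open in $V(\lambda,\geq2)$. If $Z_H(\lambda)=T_0$, the criterion holds as soon as $\lambda$ is a positive combination of the weights occurring in $x_2$.
\item[(H3)] The set of dominant $\lambda$ with $B_\lambda\neq\emptyset$ does not depend on $k$ (\cite[Theorems 6.1, 6.2]{cp}). Neither does the closure order of the strata (\cite[Theorem 1]{pt}). Over $\C$ the strata are the nonzero nilpotent orbits, and $\lambda$ is the characteristic (see \cite[\S\S3.2, 3.3]{pt}).
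\item[(H4)] The number of nilpotent $G$-orbits in $\g$ is $70$ if $p\neq2,3$, and $71$ if $p=3$ (\cite{hs}, \cite[Table 22.1.1]{ls}).
\end{itemize}

The dimension of a stratum is $\dim H/P_\lambda+\dim V(\lambda,\geq2)$, so it does not depend on $k$ either.

\section{The semisimple orbits}\label{sec:ss}

Let $\cc\subset\g_1$ be the span of
\begin{align*}
p_1&=-(35)\otimes1+(1245)\otimes2-(24)\otimes3-(13)\otimes4,\\
p_2&=-(25)\otimes1+(1345)\otimes2+(34)\otimes3+(12)\otimes4,\\
p_3&=(1234)\otimes1+()\otimes2+(1235)\otimes3-(45)\otimes4,\\
p_4&=(14)\otimes1+(23)\otimes2-(15)\otimes3+(2345)\otimes4,
\end{align*}
with coordinates $x_1,\dots,x_4$. We recall from \cite[\S\S3, 5]{gej} what happens over $\C$. Each $p_j$ is a cyclic element of a subalgebra $\mathfrak{sl}_4$ generated by root vectors, that is, a signed permutation matrix of a $4$-cycle. The space $\cc$ is a Cartan subspace. Its centralizer is a Cartan subalgebra on which $\theta^2=-1$. The centralizer $W_0$ of $\theta$ in the corresponding Weyl group is the reflection group $G_{31}$, of order $2^{10}\cdot3^2\cdot5$. It acts on $\cc$ by unitary matrices with entries in $\Z[i,\frac12]$. Its $60$ reflections are conjugate. Factoring the polynomials listed in \cite{gej} shows that their hyperplanes are given by the forms
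\begin{equation}\label{eq:forms}
\begin{gathered}
2x_j\ \ (1\leq j\leq4),\qquad(1+i)(x_1+\xi x_2),\qquad(1+i)(x_3+\xi x_4),\\
x_1\pm x_2+\xi(x_3\pm x_4),\\
x_1\pm ix_2+(1+i)\xi x_j\ \ (j=3,4),\qquad x_3\pm ix_4+(1+i)\xi x_j\ \ (j=1,2).
\end{gathered}
\end{equation}
Here $\xi^4=1$ and the signs are independent. These forms stay pairwise nonproportional in odd characteristic. We call an element of $\cc$ \emph{regular} if none of them vanishes on it.

\begin{lemma}\label{lem:torus}
There is a $\theta$-stable maximal torus $T\subset G$ with $\cc=\mathrm{Lie}(T)\cap\g_1$. Its character lattice $\Lambda$ and root system $\Phi$, with the action of $\theta$, are the same as over $\C$, and $W_0$ acts on $\cc$ by the reductions of the complex matrices. Up to a common nonzero factor, the restrictions of the roots to $\cc$ are the forms \eqref{eq:forms} multiplied by the powers of $i$.
\end{lemma}

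\begin{proof}
First let $k=\C$. Each form \eqref{eq:forms} has Hermitian norm $4$ and a coefficient that is a unit of $\Z[i,\frac12]$. Hence the $W_0$-orbit of $2x_1$ consists of these forms times the powers of $i$. The roots are obtained from them by multiplying by a constant $\kappa$. As $p_1^4=\pm1$ in $\mathfrak{sl}_4$, one eigenvalue of $\ad\,p_1$ is $2\zeta$ with $\zeta^8=1$. So $\kappa$ is a unit of $\Z[e^{\pi i/4},\frac12]$.

Now let $p>2$. The $p_j$ still commute and are still semisimple, so all elements of $\cc$ are semisimple. Reducing the characteristic polynomial of $\ad\,y$ shows that a regular $y\in\cc$ has an $8$-dimensional centralizer. So $y$ is conjugate to an element of $\mathrm{Lie}(T_0)$ on which no root vanishes. The conjugation map $G\times\mathrm{Lie}(T_0)\to\g$ is smooth at such elements.

Let $R$ be the ring of Witt vectors of $k$, and lift $y$ to an $R$-linear combination $\tilde y$ of the $p_j$. By Hensel's lemma $\tilde y$ lies in the Lie algebra of a $G(R)$-conjugate $T$ of $T_0$. That Lie algebra is the centralizer of $\tilde y$. So it contains the $p_j$, and $T$ is $\theta$-stable. Comparing the two fibres of $T$ gives the lemma.
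\end{proof}

Through $\theta$ the lattice $\Lambda$ is a $\Z[i]$-module, and $\cc=\Hom_{\Z[i]}(\Lambda,k)$. Put $N=N_{G_0}(T)$. The map $t\mapsto t^{-1}\theta t\theta^{-1}$ is surjective on $T$, so $N$ maps onto $W_0$. For a semisimple $s\in\g_1$ put $L=Z_G(s)^\circ$. Its Lie algebra is the centralizer $\fl=\bigoplus\fl_j$ of $s$. We write $L^\theta=L\cap G_0$ and $L_0=(L^\theta)^\circ$. Vinberg's density argument gives the following.

\begin{lemma}\label{lem:conj}
Every semisimple $s\in\g_1$ is $G_0$-conjugate to an element of $\cc$. If $s,gs\in\cc$ with $g\in G_0$, then $g\in NL_0$.
\end{lemma}

\begin{proof}
We have $\g_1=\fl_1\oplus[\g_0,s]$. So the action map $G_0\times\fl_1\to\g_1$ is smooth at $(1,s)$, and its image contains an open set. In particular the conjugates of the regular elements of $\cc$ contain an open set. Hence a conjugate of $s$ commutes with a regular element of $\cc$, and so lies in $\cc$.

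If $s,gs\in\cc$, then $\cc$ and $g^{-1}\cc$ lie in $\fl_1$. For the same reason, the $L_0$-conjugates of the regular elements of either space contain an open subset of $\fl_1$. So for some $l\in L_0$ the element $gl$ maps a regular element of $\cc$ to another one. Both have connected centralizer $T$, so $gl\in N$.
\end{proof}

For $s\in\cc$ let $\Phi_s$ be the set of roots vanishing on $s$, which is the root system of $L$. Let $W_s$ be the stabilizer of $s$ in $W_0$. A root $\alpha$ is orthogonal to $\theta\alpha$. The product $r_\alpha\in W_0$ of the two corresponding reflections acts on $\cc$ as the reflection in the hyperplane $\alpha=0$. The $r_\alpha$ with $\alpha\in\Phi_s$ generate a normal subgroup $R_s$ of $W_s$. If $p=3$ we put
\[q_1=p_1+(1+i)p_2,\qquad q_2=p_3+(1+i)p_4.\]

\begin{table}[htb]
\caption{The types of semisimple elements $s$ for $p\neq2$. The last column has the number of orbits whose semisimple part is conjugate to $s$, including the orbit of $s$.}\label{tab:ss}
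\begin{tabular}{|c|c|c|c|c|c|}
\hline
type & condition & basis of subspace & $\Phi_s$ & $|W_s|$ & orbits\\
\hline
1 & & $p_1,p_2,p_3,p_4$ & $\emptyset$ & 1 & 1\\
2 & & $p_2,p_3,p_4$ & $2A_1$ & 2 & 2\\
3 & & $p_2,p_3$ & $4A_1$ & 4 & 4\\
4 & & $p_2-p_3,\ p_3-p_4$ & $2A_2$ & 6 & 3\\
5 & & $p_1,p_2$ & $D_4$ & 16 & 15\\
6 & $p\neq3,5$ & $p_1+p_2+p_3$ & $2A_2+2A_1$ & 12 & 6\\
7 & $p\neq5$ & $p_2+p_3$ & $2A_3$ & 24 & 5\\
8 & & $p_1$ & $D_6$ & 192 & 36\\
9 & & $0$ & $E_8$ & 46080 & 145 (146 if $p=3$)\\
\hline
10 & $p=5$ & $p_1+p_2+p_3$ & $2A_4$ & 120 & 7\\
\hline
11 & $p=3$ & $p_1+p_2+p_3$ & $4A_2$ & 36 & 9\\
12 & $p=3$ & $q_1,q_2$ & $\emptyset$ & 3 & 1\\
13 & $p=3$ & $q_1$ & $D_4$ & 48 & 9\\
\hline
\end{tabular}
\end{table}

\begin{proposition}\label{prop:types}
For every $s\in\cc$ the pair $(\Phi_s,|W_s|)$ occurs in a row of Table \ref{tab:ss} whose condition holds, and $s$ is $W_0$-conjugate into the subspace of that row. Conversely, if the condition of a row holds, then a generic element of its subspace has that type. The group $\Lambda/\Z\Phi_s$ has no $2$-torsion.
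\end{proposition}

\begin{proof}
A $\theta$-stable component of $\Phi_s$ has an automorphism with square $-1$, so it has type $D_{2n}$ or $E_8$. The other components form a system $\Psi+\theta\Psi$, where $\Psi$ has rank at most $4$. Put $M=\Z\Phi_s$ and $M'=\Lambda\cap\Q M$. The parabolic subsystem $\Phi\cap M'$ generates $M'$.

If $\Phi_s$ is parabolic then $M=M'$, and $\Phi_s$ also occurs over $\C$. By \cite[Table 1]{gej} it is conjugate to the set of roots vanishing over $\C$ on one of the subspaces in rows 1--9. Then $s$ is conjugate into the reduction of that subspace. The type of $\Phi_s$ follows from its rank and the number of its roots, counted with \eqref{eq:forms}. The group $R_s$ is the complex stabilizer.

If $\Phi_s$ is not parabolic, then $s$ induces a nonzero additive map $M'/M\to k$. So $p$ divides $m=|M'/M|$. If $p=3$ then $9$ divides $m$, because $M'/M$ is a $\Z[i]$-module. Since $m^2$ divides the discriminant of $M$, the odd part of $m$ divides the discriminant of $\Z\Psi$. So either $p=5$ and $\Phi_s=2A_4$, or $p=3$ and $\Phi_s=4A_2$. In these cases $R_s$ is $S_5$, respectively $S_3\times S_3$, and $|\Lambda/M|$ is $5$, respectively $9$. This proves the last assertion.

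Put $s^*=p_1+p_2+p_3$. Up to units of $\Z[i,\frac12]$, the non-unit values of the forms \eqref{eq:forms} at $s^*$ are $0$, $3$, $2+i$, $2-i$, taken $4,2,6,6$ times. At $p_2+p_3$ they are $0$, $2+i$, $2-i$, taken $6,4,4$ times. So if $p=5$, both elements are annihilated by $40$ roots and have root system $2A_4$. If $p=3$, then $\Phi_{s^*}$ lies strictly between a $\theta$-stable parabolic system of rank $6$ and $\Phi$, so it is $4A_2$.

If $w\in W_s$ has order prime to $p$, then $s$ lifts to a $w$-fixed vector in characteristic $0$. The stabilizer of the lift is generated by reflections, so $w\in R_s$. Hence $W_s/R_s$ is a $p$-group, which is trivial unless $p$ is $3$ or $5$. It is also trivial when $\Phi_s$ is not parabolic, since $R_s$ then contains a Sylow $p$-subgroup of $W_0$.

\smallskip
{\bf Let $p=5$.} An element $w\in R_{s^*}$ of order $5$ fixes no nonzero vector of $\Lambda$. So $\Lambda$ is projective of rank $1$ over $\Z[i,w]\cong\Z[e^{\pi i/10}]$, and $w$ has a single Jordan block on $\cc$. Thus $\cc^w=ks^*$. By Sylow's theorem, every $s$ with $5\mid|W_s|$ is conjugate to a multiple of $s^*$. For all other $s$ the system $\Phi_s$ is parabolic and $W_s=R_s$.

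\smallskip
{\bf Let $p=3$.} An element $w$ of order $3$ is conjugate into $R_{s^*}=S_3\times S_3$. We say that it is of the first kind if it is conjugate into a factor. Then $w=r_\alpha r_\beta$. The images of $r_\alpha-1$ and $r_\beta-1$ are different lines, being spanned by the coefficient vectors of different forms \eqref{eq:forms}. So $ws=s$ implies $r_\alpha s=r_\beta s=s$, and hence $w\in R_s$.

The remaining elements $w$ of order $3$ are all conjugate, and satisfy $w^2+w+1=0$. We say that they are of the second kind. For them $\bar\Lambda=\Lambda/(1-w)\Lambda$ is a plane over $\F_9$, and $\cc^w=\Hom_{\F_9}(\bar\Lambda,k)$. Nonzero vectors of $(1-w)\Lambda$ have squared length at least $6$. So no root vanishes in $\bar\Lambda$, and two distinct congruent roots have scalar product $-1$. Since $\alpha+w\alpha+w^2\alpha=0$, the roots congruent to $\alpha$ are exactly $\alpha,w\alpha,w^2\alpha$. Thus each of the $80$ nonzero classes contains three roots. It follows that $|\Phi_s|$ is $0$ or $24$ for $0\neq s\in\cc^w$.

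Now suppose that $W_s\neq R_s$. Then $s$ is fixed by an element $w$ of the second kind. We have excluded $\Phi_s=4A_2$, and $2A_3$ has no automorphism of order $3$ without fixed vectors. So $\Phi_s$ is $\emptyset$ or $D_4$, and $R_s$ is a $2$-group. Then $W_s$ has no element of the first kind. Hence it contains no Sylow $3$-subgroup of $W_0$, and $|W_s/R_s|=3$.

It remains to locate these points. The stabilizer of the complex plane $\langle p_1,p_2\rangle$ has order $16\cdot96$ by \cite[Table 1]{gej}. Let $w$ be any element of order $3$ in it. Being unitary, $w$ also stabilizes $\langle p_3,p_4\rangle$, which is a plane of the same type. In each plane the forms \eqref{eq:forms} cut out six lines, the vertices $0,\infty,\pm1,\pm i$ of an octahedron. The pointwise stabilizers of the planes have order $16$, and $\Q(i)$ has no primitive cube root of unity. So $w$ acts on both octahedra as a rotation of order $3$.

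The fixed points of such a rotation are roots of $z^8+14z^4+1$, which is $(z^4+1)^2$ modulo $3$. Hence
\[\cc^w=\langle p_1+zp_2,\ p_3+z'p_4\rangle,\qquad z^4=z'^4=-1.\]
The reflections in $x_1=0$ and $x_1=x_2$ fix $p_3,p_4$ and generate a group that is transitive on the four values of $z$. The same holds for $z'$. So after conjugation $\cc^w=\langle q_1,q_2\rangle$. As $\Phi_{q_1}=D_4$, we have $w\notin R_{q_1}$, so $w$ is of the second kind. This gives row 12. An element $s$ with $\Phi_s=D_4$ can be moved into $\langle p_1,p_2\rangle$, and then $W_s$ stabilizes that plane. So the same argument gives row 13.

\smallskip
For the converse, note that the elements of types 10, 11, 13 lie on finitely many lines, and those of type 12 on finitely many planes. Moreover $4A_2$ contains neither $2A_3$ nor $D_6$, and $2A_4$ does not contain $D_6$. So the only rows among 1--9 that disappear are those already found.
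\end{proof}

Lemma \ref{lem:conj} and Proposition \ref{prop:types} prove Theorem \ref{thm:main}(1).

\section{Invariants of the little Weyl group}\label{sec:inv}

The invariants of $G_{31}$ in positive characteristic were studied by Kemper and Malle (\cite{km}). The previous section allows us to pass from $W_0$ to $G_0$.

\begin{proposition}
Restriction is an isomorphism $k[\g_1]^{G_0}\to k[\cc]^{W_0}$. If $p\neq3$ this is a polynomial ring on generators of degrees $8,12,20,24$. If $p=3$ it is not a polynomial ring.
\end{proposition}

\begin{proof}
The coefficients of the characteristic polynomial of $\ad\,x$ have no common zero on $\cc\setminus\{0\}$. So $k[\cc]$ is finite over the image of the restriction map. The map $G_0\times^N\cc_{\mathrm{reg}}\to\g_1$ is \'etale and injective, hence an open immersion. As $G_0$ is semisimple, every invariant rational function on $\g_1$ is a quotient of invariant polynomials. So restriction is injective and identifies the fields of fractions. Since $k[\g_1]^{G_0}$ is normal, it is an isomorphism.

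If $k[\cc]^{W_0}$ is a polynomial ring, then every $W_s$ is generated by pseudo-reflections (\cite{serre}). For $p=3$ this fails at the elements of type 12.

Let $p\neq3$, and let $\sigma_j$ be the elementary symmetric functions of the six quartics $A_1,\dots,A_6$ of \cite[\S4]{gej}. They satisfy $\sigma_1=0$ and Igusa's relation $\sigma_2^2=4\sigma_4$. In the coordinates $z_j$ used there, the quartics span the same space as $\sum z_j^4$, $z_1z_2z_3z_4$ and the three forms $z_a^2z_b^2+z_c^2z_d^2$. These have no common nontrivial zero. So $\sigma_2,\sigma_3,\sigma_5,\sigma_6$ are a homogeneous system of parameters. The product of their degrees is $|W_0|$ and $W_0$ acts faithfully, so they generate the invariants (\cite[Theorem 3.7.5]{dk}).
\end{proof}

\section{Stabilizers of semisimple elements}\label{sec:stab}

Let $s\in\cc$ be nonzero, and let $\bar L$ be the adjoint group of $L$.

\begin{lemma}\label{lem:stab}
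The map $L^\theta\to\bar L^\theta$ is surjective. We have $Z_{G_0}(s)=L^\theta$, except in types $12$ and $13$. There $Z_{G_0}(s)$ is generated by $L^\theta$ and a lift to $N$ of an element of order $3$ of $W_s$.
\end{lemma}

\begin{proof}
The centre $\Hom(\Lambda/\Z\Phi_s,k^*)$ of $L$ is $2$-divisible by Proposition \ref{prop:types}. Since $(1-\theta)(1+\theta)=2$ on it, the map $1-\theta$ is surjective on it. So any lift of an element of $\bar L^\theta$ can be corrected by a central element to lie in $L^\theta$. By Lemma \ref{lem:conj}, $Z_{G_0}(s)$ is generated by $L_0$ and the preimage of $W_s$ in $N$. The preimage of $R_s$ lies in $L$, which gives the rest.
\end{proof}

The map $\fl\to\mathrm{Lie}(\bar L)$ is bijective on nilpotent elements (\cite[Proposition 2.7]{jantzen}). So we may work in $\bar L$, which is a direct product over the $\theta$-orbits of components of $\Phi_s$. There are two kinds of factors.

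\smallskip
{\bf A pair $A_{n-1}+\theta A_{n-1}$.} We project to the first factor $\mathrm{PGL}(n)$. There $\theta^2$ inverts a maximal torus, so in a suitable basis it is $g\mapsto(g^T)^{-1}$. Hence the fixed group of $\theta$ is the image of $\OO(n)$. The nilpotent elements of degree $1$ are the nilpotent symmetric $n\times n$ matrices.

\smallskip
{\bf A component $D_{2n}$, $n=2,3$.} Here $\theta$ is induced by a monomial matrix $g\in\OO(E)$ with $\dim E=4n$. (For $n=2$ we take for $E$ an $8$-dimensional module fixed by the diagram automorphism of $\theta$.) The isometry $g^2$ interchanges each pair of opposite weight lines. So $g^4=1$, and each eigenspace $E_j=\ker(g-i^j)$ has dimension $n$. The spaces $E_0,E_2$ are nondegenerate, and $E_1,E_3$ are isotropic and dual to each other.

The fixed group is the image of $\{h\in\SO(E)\mid hgh^{-1}=\pm g\}$. It is generated by the elements of determinant $1$ of $\OO(E_0)\times\GL(E_1)\times\OO(E_2)$, together with one $\tau\in\SO(E)$ such that $\tau E_j=E_{j+2}$. The elements of degree $1$ are the skew maps $e$ with $eE_j\subset E_{j+1}$.

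\section{The mixed orbits}\label{sec:mixed}

The orbits with semisimple part $s$ correspond to the $Z_{G_0}(s)$-orbits of nilpotent elements $e\in\fl_1$. We find them with Lemma \ref{lem:stab}. In types 1 and 12 we only have $e=0$.

We use the following standard fact (cf.\ \cite{dw}). Two nilpotent symmetric matrices are conjugate under $\OO(n)$ as soon as they define isomorphic $k[e]$-modules. Likewise, two nilpotent skew maps of degree $1$ are conjugate under $\OO(E_0)\times\GL(E_1)\times\OO(E_2)$ as soon as they define isomorphic graded $k[e]$-modules. Indeed, two compatible forms on one module differ by a self-adjoint automorphism. As $p\neq2$, that automorphism has a square root which is a polynomial in it.

\smallskip
{\bf Let $s$ be of type 2, 3, 4, 6, 7, 10 or 11.} Then $\Phi_s$ consists of pairs $2A_{n-1}$. Every Jordan type occurs for symmetric matrices. So an orbit is given by one partition of $n$ for each pair. This yields $2,4,3,6,5,7,9$ orbits respectively.

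\smallskip
{\bf Let $s$ be of type 8.} The graded $k[e]$-module $E$ is a direct sum of strings, that is, graded Jordan blocks. A string is self-dual exactly when it has odd length and its middle vector has degree $0$ or $2$. It then carries a compatible symmetric form. The other strings occur in dual pairs.

Since $\dim E_0=3$ is odd, some self-dual summand has its middle vector in degree $0$. Acting by $-1$ on that summand fixes $e$ and has determinant $-1$. So the determinant condition does not split any orbit. The orbits are therefore the self-dual graded modules with all $\dim E_j=3$, up to the shift of degrees by $2$.

We record a self-dual string or a dual pair by its dimensions in degrees $0,1,2$. Those with $e=0$ are $100$, $010$, $001$. There are sixteen others that fit:
\[110,\quad112,\quad122,\quad322,\quad332,\quad210,\quad222,\]
their seven shifts, which have the reversed dimensions, and the shift-invariant pairs $212$ and $232$. The numbers of multisets of $0,1,2,3$ of these sixteen with sum at most $333$ are $1,16,31,17$. Among them $1,2,3,1$ are shift-invariant. This gives $(65+7)/2=36$ orbits, as in \cite[Table 8]{gej}.

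\smallskip
{\bf Let $s$ be of type 5 or 13.} Now $E_0$ and $E_2$ are each a sum of two isotropic lines. So the space $\Hom(E_0,E_1)\oplus\Hom(E_1,E_2)$ of degree $1$ consists of quadruples $(v_1,\dots,v_4)$ of vectors of $k^2$. The group $L_0$ acts through $\SL(2)$ and the scalings $v_j\mapsto t_jv_j$ with $t_1t_2t_3t_4=1$.

The nilpotent elements form a cone with finitely many orbits. So the three invariants $\det(v_a,v_b)\det(v_c,v_d)$, where $\{a,b,c,d\}=\{1,2,3,4\}$, vanish on them. This means that some $v_j$ is zero or three of the $v_j$ are proportional. In that case the $L_0$-orbit is determined by which vectors are zero and which are proportional. Indeed, if a vector is zero the scalings of the other three are arbitrary, and otherwise a maximal torus of $\SL(2)$ supplies the missing scaling. Such an orbit is a cone, so its elements are nilpotent. We get $42$ nilpotent $L_0$-orbits.

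Modulo its identity component, $\bar L^\theta$ is generated by two elements. One is a reflection on each of $E_0$ and $E_2$, and the other is $\tau$, which we can choose with $\tau^2=1$. They permute the four vectors as the Klein four-group of double transpositions.

In type 13 there is a further element, lifting a $w$ with $w^2+w+1=0$. It acts on $D_4$ by triality. It permutes the four summands, because they are nonisomorphic irreducible $L_0$-modules, and it preserves proportionality. It moves the elements of Jordan type $(3,1^5)$ out of their $\bar L$-orbit. So its permutation is not in the four-group, while the cube of the permutation is. Hence in type 13 the vectors are permuted by the alternating group.

To write down representatives let $s\in\langle p_1,p_2\rangle$, and put
\begin{align*}
a_1&=(14)\otimes1,&a_2&=()\otimes2,&a_3&=(15)\otimes3,&a_4&=(45)\otimes4,\\
b_1&=(1234)\otimes1,&b_2&=(23)\otimes2,&b_3&=(1235)\otimes3,&b_4&=(2345)\otimes4.
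\end{align*}
The weights of the $a_j$ and the root $\varepsilon_2+\varepsilon_3$ form an extended Dynkin diagram of type $D_4$. They are orthogonal to all weights occurring in $p_1,p_2$. So the planes $\langle a_j,b_j\rangle$ are our four summands. Table \ref{tab:d4} lists the orbits: there are $15$ in type 5 and $9$ in type 13.

\begin{table}[htb]
\caption{Nilpotent parts for types 5 and 13. In type 5 all entries are inequivalent. In type 13 the entries of each row form one orbit.}\label{tab:d4}
\begin{tabular}{|l|c|}
\hline
element $e$ & $\dim$\\
\hline
$0$ & 0\\
$a_1$ & 2\\
$a_1+a_2$,\quad $a_1+a_3$,\quad $a_1+a_4$ & 3\\
$a_1+b_2$,\quad $a_1+b_3$,\quad $a_1+b_4$ & 4\\
$a_1+a_2+a_3$ & 4\\
$b_1+a_2+a_3$,\quad $a_1+b_2+a_3$,\quad $a_1+a_2+b_3$ & 5\\
$a_1+a_2+a_3+a_4$ & 5\\
$a_1+a_2+a_3+b_4$ & 6\\
$a_1+b_2+a_3+b_3$ & 6\\
\hline
\end{tabular}
\end{table}

In particular there are fourteen nonzero orbits over $\C$, whereas \cite[Table 5]{gej} has thirteen. The missing one is that of
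\begin{equation}\label{eq:missing}
(14)\otimes1+()\otimes2+(15)\otimes3+(45)\otimes4.
\end{equation}
It has dimension $5$ and unipotent connected stabilizer. The three orbits of dimension $5$ listed there have a torus as connected stabilizer.

This proves Theorem \ref{thm:main}(2).

\section{The nilpotent orbits}\label{sec:nilp}

By (H3) the null cone of $\g_1$ has $144$ strata $S_1,\dots,S_{144}$ in every characteristic. They are given by the characteristics in \cite[Table 9]{gej}. We decompose them into orbits.

Let $p\neq2$, and let $x\in\g_1$ be nonzero and nilpotent. As $\theta x=ix$, the element $\theta$ normalizes the optimal parabolic subgroup of $x$ in $G$, and so lies in one of its maximal tori. By (H1) some $G$-optimal cocharacter of $x$ lies in $G_0$. So $x$ is in the null cone of $G_0$, and every $G_0$-optimal cocharacter is $G$-optimal. Thus each $S_n$ lies in one stratum of $\g$.

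The next lemma is a form of an argument of Richardson (\cite{rich}). It does not require separable orbit maps.

\begin{lemma}\label{lem:rich}
Let $p\neq2$. An irreducible subset of $\g_1$ that lies in one $G$-orbit lies in one $G_0$-orbit.
\end{lemma}

\begin{proof}
Let $x\in\g_1$, and let $Z$ be its reduced stabilizer in $G$. The bijection $G/Z\to Gx$ is a homeomorphism. It identifies the fixed set of conjugation by $\theta$ with $Gx\cap\g_1$. The order of $\theta$ is prime to $p$. So the fixed set is smooth, and its tangent space $(\g/\mathrm{Lie}\,Z)^\theta$ at the base point is the image of $\g_0$. Hence every $G_0$-orbit in $Gx\cap\g_1$ is open in it.
\end{proof}

{\bf Let $p\neq2,3$.} By (H3) and (H4) every stratum of $\g$ is an orbit. By Lemma \ref{lem:rich} every $S_n$ is an orbit. The closure order is given by (H3).

Every semistable vector of $\g_1(\lambda,2)$ represents the orbit with characteristic $\lambda$. The integral vector $e$ tabulated in \cite{gej} does so whenever $[\g_0(\lambda,0),e]=\g_1(\lambda,2)$ still holds modulo $p$.

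\smallskip
{\bf Let $p=3$.} The representative of row 22 is
\[e=(12)\otimes1+(45)\otimes3+(1234)\otimes2+()\otimes4+(1345)\otimes1+(23)\otimes3+(1245)\otimes4.\]
In this order its weights form a Dynkin diagram of type $A_7$. Their combination with coefficients $7,12,15,16,15,12,7$ is the characteristic
\[\lambda=(2,-1,0,7,-8;\,1,-6,3,2).\]
No root of $G_0$ is orthogonal to $\lambda$, and $v=(13)\otimes1$ has $\lambda$-weight $3$. By (H2), $\lambda$ is optimal for both $e$ and $e+v$.

The roots of $\g_0(\lambda,1)$ are $\varepsilon_1+\varepsilon_2$, $\varepsilon_3-\varepsilon_2$, $-\varepsilon_2-\varepsilon_3$, $e_3-e_4$, $e_4-e_1$ and $-\varepsilon_4-\varepsilon_5$. Up to sign their root vectors send $e$ to
\begin{gather*}
(1245)\otimes3+(12)\otimes4,\qquad(13)\otimes1+(1345)\otimes4,\qquad(14)\otimes2+()\otimes3,\\
()\otimes3+(1245)\otimes3,\qquad(12)\otimes4+(1345)\otimes4,\qquad()\otimes3+(13)\otimes1+(12)\otimes4.
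\end{gather*}
The six monomials occurring here form a basis of $\g_1(\lambda,3)$. Consider the linear function with value $1$ on $(13)\otimes1$, $()\otimes3$, $(12)\otimes4$ and value $-1$ on the other three. It vanishes on the first five vectors, which are independent, and takes the value $3=0$ on the last. So $[\g_0(\lambda,1),e]$ is a hyperplane of $\g_1(\lambda,3)$ that does not contain $v$.

On $\g(\lambda,\geq2)$ the condition
\begin{equation}\label{eq:cond}
x_3\in[\g(\lambda,1),x_2]
\end{equation}
is invariant under the parabolic subgroup $P_\lambda$ of $G$. For $x\in\g_1$ it is equivalent to $x_3\in[\g_0(\lambda,1),x_2]$. It holds for $e$ and fails for $e+v$. So by (H1) these two elements are not $G$-conjugate. By (H4), their stratum $\Sigma\subset\g$ consists of exactly two orbits, distinguished by \eqref{eq:cond}, and all other strata of $\g$ are orbits. In particular every $S_n$ outside $\Sigma$ is an orbit.

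Let $S_n\subset\Sigma$ have characteristic $\mu$, and consider \eqref{eq:cond} for $\mu$ on $B_\mu\subset\g_1$. All semistable vectors of $\g_1(\mu,2)$ satisfy it, so they are conjugate under $Z_G(\mu)$. Hence $[\g(\mu,1),x_2]$ has constant dimension, and the condition defines a closed subset of $B_\mu$. This subset is irreducible, since it is parametrized by $x_2$, an element of $\g_0(\mu,1)$ and an element of $\g_1(\mu,\geq4)$. Its complement is open, so it is irreducible or empty. By Lemma \ref{lem:rich}, $S_n$ is one orbit if $[\g_0(\mu,1),x_2]=\g_1(\mu,3)$ for a semistable $x_2$, and two orbits otherwise. So $S_{22}$ consists of the orbit of $e+v$, of dimension $55$, and the orbit of $e$, of dimension $54$.

The representative of row 29 is
\[e'=(1345)\otimes4+(24)\otimes1+(15)\otimes3+(1234)\otimes2+()\otimes4+(2345)\otimes3+(13)\otimes1.\]
Its diagram is also of type $A_7$, and its characteristic is $\mu=(3,-2,0,5,-8;\,-2,-5,6,1)$. There are two classes of subsystems $A_7$ in $E_8$, and the non-parabolic one gives the even orbit $E_6(a_1)$. Both $\lambda$ and $\mu$ take the value $1$ on $\varepsilon_1+\varepsilon_2$. So both belong to the Bala--Carter class $A_7$, and $S_{29}\subset\Sigma$. The space $\g_1(\mu,3)$ is spanned by $(12)\otimes4$, which is the image of $e'$ under a root vector of $\varepsilon_1+\varepsilon_2$. So $S_{29}$ is one orbit.

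No other $S_n$ lies in $\Sigma$. This is a statement about cocharacters, so we check it over $\C$. The centralizer $C\subset G$ of an $\mathfrak{sl}_2$-triple of class $A_7$ is connected of type $A_1$ (\cite[Table 22.1.1]{ls}). Take a homogeneous triple in this class, with cocharacter $\mu$, and put $\sigma=\mu(e^{-\pi i/4})\theta\in C$. Then $\sigma^4=\mu(-1)$ is a nontrivial central element of $C$. So $C=\SL(2,\C)$ and $\sigma^4=-1$, which leaves two conjugacy classes for $\sigma$. An element of $G$ that carries one such triple to another, and its $\sigma$ to the other $\sigma$, commutes with $\theta$. So there are at most two $G_0$-orbits of class $A_7$.

Hence there are exactly $146$ nilpotent orbits. This proves Theorem \ref{thm:main}(3).

\smallskip
{\bf Let $p=2$.} We deform a regular nilpotent element, as Premet and Thomas do for the half spin module of $D_8$ (\cite[Proposition 3.3.1]{pt}). The weights $\alpha_1,\dots,\alpha_8$ of the successive terms of
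\begin{multline*}
e=(1245)\otimes4+(12)\otimes1+(13)\otimes2+(2345)\otimes3\\
+()\otimes4+(1345)\otimes1+(24)\otimes2+(15)\otimes3
\end{multline*}
form a base of $E_8$ in Bourbaki's numbering. So our grading is the height for this base modulo $4$. The vector $v=(23)\otimes3$ has weight $\alpha_2+\alpha_3+2\alpha_4+\alpha_5$. We claim that the elements $e+tv$, $t\in k$, lie in the null cone and are pairwise nonconjugate.

By (H2) the sum of the positive roots is an optimal cocharacter for all of them. Suppose $g(e+tv)=e+t'v$ with $g\in G_0$. By (H1), $g=uh$, where $h\in T_0$ and $u$ is a product of root elements of heights $4,8,\dots$. Comparing terms of height $1$ gives $h=1$. Comparing terms of height $5$ gives $(t'-t)v=[y,e]$ with $y$ of height $4$.

Write a root as the list of its simple summands. Let $f$ be the sum of the coordinates at the roots $23445$, $23456$, $24567$, $34567$. The roots of height $4$ below these are, respectively,
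\[2345;\qquad2345,\ 2456,\ 3456;\qquad2456,\ 4567;\qquad3456,\ 4567.\]
Each occurs twice, so $f([y,e])=0$. Since $f(v)=1$ we get $t=t'$. This completes the proof of Theorem \ref{thm:main}.

\section{The orbits over an arbitrary field}\label{sec:field}

Now $k$ is any field, with algebraic closure $\bar k$. Let $V=k^{10}$ carry the split quadratic form $q$. Its Clifford algebra acts on $\Delta_+\oplus\Delta_-=\bigwedge U$.

There is a quadratic map $\gamma:\Delta_+\to V$, defined over $\Z$. Its coordinate of weight $\varepsilon_m$ is a sum, with signs, of the four products of the coordinates at $(I)$ and $(I')$ with $|I\triangle I'|=4$ and $m\in I\cap I'$. For the weight $-\varepsilon_m$ one takes $m\notin I\cup I'$ instead. If $a=a_0+a_2+a_4$ with $a_j\in\bigwedge^jU$, these last five coordinates are those of $a_0a_4-a_2^{(2)}$, where $a_2^{(2)}$ is the divided square. The following facts hold in all characteristics (see \cite{chev}).

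\begin{itemize}
\item[(S1)] Every $\bar g\in\OO(V)(k)$ lifts to an element $g$ of the Clifford group, which is even exactly when $\bar g\in\SO(V)$. For even $g$ we have $\gamma(ga)=\nu(g)\bar g\gamma(a)$. Here $\nu$ is the spinor norm. It maps the even Clifford group onto $k^*$, with kernel $\Spin(10,k)$.
\item[(S2)] Over $\bar k$ a nonzero $a\in\Delta_+$ is conjugate to $()$ or to $()+(1234)$. In the first case $\gamma(a)=0$. In the second case $\gamma(a)$ is a nonzero singular vector that spans the annihilator of $a$ in $V$.
\item[(S3)] A nonzero singular vector has an $8$-dimensional kernel on each of $\Delta_\pm$.
\end{itemize}

Let $D$ be the space of symmetric $4\times4$ matrices $(y_{ab})$. Quadratic maps $k^4\to V$ are the same as linear maps $\varphi:D\to V$, and we write $\varphi[u]=\varphi(uu^T)$. We view a four-tuple $x$ as a linear map $k^4\to\Delta_+$, and define
\[\varphi_x[u]=\gamma(x(u)),\qquad Q_x=q\circ\varphi_x.\]
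By (S2), $Q_x$ lies in the space $\cQ$ of quadratic forms on $D$ that vanish identically on the matrices $uu^T$. This space is spanned by the $2\times2$ minors. Let $\pi_{ab}$ be the coordinates on $\bigwedge^2k^4$, and let $P=\pi_{12}\pi_{34}-\pi_{13}\pi_{24}+\pi_{14}\pi_{23}$. The rule
\[\pi_{ab}\pi_{cd}\mapsto y_{ac}y_{bd}-y_{ad}y_{bc}\]
identifies $\cQ$ with the quadratic forms on $\bigwedge^2k^4$ modulo $P$, that is, with the equations of quadratic line complexes.

In characteristic $0$ an element of $\cQ$ has a unique representative $Q'$ for which the polar form of $tP+Q'$ has determinant $-f(t)$ with
\[f(t)=t^6+c_2t^4+c_3t^3+c_4t^2+c_5t+c_6.\]
We let $J\in\Z[\cQ]$ be the primitive integral multiple of $c_2^2-4c_4$ (unique up to sign). On the forms that are diagonal in an orthonormal basis for $P$ it restricts to the Igusa quartic. So $J$ is irreducible over $\C$.

The rank of a quadratic form is the least number of variables in which it can be written over $\bar k$. We call $\varphi:D\to V$ \emph{general} if $q\circ\varphi$ has rank at least $9$. Equivalently, no nonzero singular vector over $\bar k$ is orthogonal to $\im\varphi$. Then $\im\varphi$ is either $V$ or $w^\perp$ with $q(w)\neq0$, and $\ker\varphi$ is the set of singular vectors in the radical of $q\circ\varphi$. By Witt's theorem, two general maps with the same $q\circ\varphi$ therefore differ by an element of $\OO(V)(k)$. We put
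\[E_\pm(\varphi)=\{y\in\Hom(k^4,\Delta_\pm)\mid\varphi[u]\cdot y(u)=0\text{ identically in }u\}.\]
These spaces are defined by linear equations, and $x\in E_+(\varphi_x)$.

\begin{lemma}\label{lem:E}
Let $\varphi$ be general.
\begin{enumerate}
\item If $0\neq y\in E_+(\varphi)$ then $\varphi_y=c\varphi$ with $c\neq0$. Moreover $\dim E_+(\varphi)\leq1$.
\item If $\varphi$ is bijective and $E_+(\varphi)\neq0$, then $E_-(\varphi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $k=\bar k$.

(1) By (S2) the vectors $\varphi_y[u]$ and $\varphi[u]$ are linearly dependent for all $u$. The coordinates of $\varphi[u]$ span a space of quadrics of dimension at least $9$, so they have no common factor. Hence $\varphi_y=c\varphi$ for a constant $c$.

Suppose that $c=0$. Then $\gamma$ vanishes on $y(k^4)$, and we may assume that this space contains $()$. For $a\in y(k^4)$ the equations $\gamma(a)=\gamma(a+())=0$ show that $a_4=0$ and that $a_2$ is decomposable. A space of decomposable bivectors of dimension at most $3$ lies in the exterior square of a hyperplane of $U$. So a nonzero contraction $w\in V$ annihilates $y(k^4)$. If $y(u)\neq0$ then its annihilator is totally singular and contains $w$ and $\varphi[u]$. So the singular vector $w$ is orthogonal to $\im\varphi$, a contradiction.

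Thus $y\mapsto c$ is a quadratic form on $E_+(\varphi)$ without nontrivial zeros, and $\dim E_+(\varphi)\leq1$.

(2) Take $0\neq y\in E_+(\varphi)$. For $u\neq0$ the vector $v=\varphi[u]$ is nonzero and spans the annihilator of $y(u)$. By (S3), the map $w\mapsto w\cdot y(u)$ is an isomorphism from $v^\perp/kv$ to the kernel of $v$ on $\Delta_-$. So an element of $E_-(\varphi)$ is the same as a section of the vector bundle on $\mathbb{P}^3$ with fibres $v^\perp/kv$. The lines $kv$ form the bundle $\mathcal{O}(-2)$, whose $H^1$ vanishes. So the section lifts to a section of the subbundle with fibres $v^\perp$ of the trivial bundle with fibre $V$. That is a constant vector orthogonal to $\im\varphi=V$, and hence zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
{\bf Injectivity.} Let $x,y$ be general with $Q_x=Q_y$. Write $\varphi_y=\bar g\varphi_x$ with $\bar g\in\OO(V)(k)$. If $\im\varphi_x=w^\perp$, we can make $\bar g$ lie in $\SO(V)$ by composing with the reflection in $w$. If $\varphi_x$ is bijective, then $\bar g\in\SO(V)$ by Lemma \ref{lem:E}(2), because an odd lift $g$ would give $0\neq gx\in E_-(\varphi_y)$.

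So $\bar g$ has an even lift $g$, and $gx\in E_+(\varphi_y)=ky$. Rescaling $g$ we get $gx=y$. Then $\varphi_y=\nu(g)\bar g\varphi_x$, so $\nu(g)=1$ and $g\in\Spin(10,k)$.

\smallskip
{\bf The four-tuples that are not general.} Let $k=\bar k$, and let $x$ not be general. After conjugation the coordinate of weight $\varepsilon_5$ of $\gamma$ vanishes on $x(k^4)$. This coordinate is a nondegenerate quadratic form on the span of the eight $(I)$ with $5\in I$. So the projection of $x(k^4)$ to that span is totally singular. The linear maps $k^4\to k^8$ with totally singular image form a set of dimension $6+16$, hence of codimension $10$. The singular lines of $V$ form a variety of dimension $8$. So the four-tuples that are not general have codimension at least $2$.

Using $\Spin(8)$ we move the projection into one of the spaces
\[\langle(15),(25),(35),(1235)\rangle,\qquad\langle(15),(25),(35),(45)\rangle,\]
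which represent the two families of maximal totally singular subspaces. In the first case all weights of $x$ are nonnegative on $-\varepsilon_4-\varepsilon_5$. In the second case we use the factor $\SL(4,k)$ to remove the terms $(1234)\otimes j$ with $j>1$. Then we use the special linear group of $\langle u_1,\dots,u_4\rangle$ to remove the terms $(15)\otimes j$ with $j>1$. Now all weights of $x$ are nonnegative on $(-6,-2,-2,-2,-6;\,3,-1,-1,-1)$. In both cases $x$ cannot have a closed orbit and a finite stabilizer, so it is not stable.

\smallskip
{\bf The conditions are necessary.} The form $Q_x$ vanishes on the preimage under $\varphi_x$ of a maximal totally singular subspace of $V$. That preimage has dimension at least $5$.

The identity $J(Q_x)=0$ has integer coefficients, so it is enough to prove it over $\C$. There it is due to \cite{lm}, and we give a short proof. The invariants of $\wG$ are generated in degrees $8,12,20,24$. So it suffices to find one $x$ at which the invariant $c_2(Q_x)$ of degree $8$ is nonzero and the invariant $J(Q_x)$ of degree $16$ is zero. Take the four-tuple
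\[()+(1234),\qquad(15)+(2345),\qquad(12)+(34),\qquad(35)+(1245).\]
The description of $\gamma$ gives, with signs $d_j$,
\[Q_x=(d_1y_{11}+d_3y_{33})(d_2y_{22}+d_4y_{44})\pm y_{12}^2\pm y_{14}^2\pm y_{23}^2\pm y_{34}^2.\]
As $Q_x\in\cQ$, it corresponds to the sum of the $d_ad_b\pi_{ab}^2$ for $ab=12,14,23,34$. So $f(t)=t^2(t^2-4d_1d_2d_3d_4)^2$, and $c_2^2=4c_4=64$.

\smallskip
{\bf The conditions are sufficient.} We first show that $Q=Q_x$ has a solution over $\bar k$. Since $J$ is primitive and irreducible, the hypersurface $X=\{J=0\}$ is an integral scheme, flat over $\Z$. Over $\C$ the general fibres of $x\mapsto Q_x$ are orbits of $\Spin(10,\C)$. So the image has dimension at least $64-45=19$, and it is dense in $X$.

Let $F$ be an algebraic closure of the function field of $X$. Choose a valuation ring $R$ of $F$ dominating the local ring of $X$ at the point defined by $Q$. The generic form $\tilde Q$ has coefficients in $R$, and $\tilde Q=Q_z$ for some $z$ over $F$. A $5$-dimensional totally singular subspace for $\tilde Q$ meets the lattice $D(R)$ in a direct summand. If $l_1,\dots,l_5$ are coordinates on the quotient, then $\tilde Q=\sum l_jm_j$ with linear forms $m_j$ over $R$. In other words $\tilde Q=q\circ\psi$ with $\psi$ defined over $R$.

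The maps $\psi$ and $\varphi_z$ differ by an element of $\OO(V)(F)$. After composing $\psi$ with a reflection defined over $\Z$, we may assume that this element lies in $\SO(V)$. Then $E_+(\psi)\neq0$. A linear system over $R$ with a nonzero solution over $F$ also has one over the residue field. The reduction of $\psi$ is general, because $Q$ has rank at least $9$. By Lemma \ref{lem:E}(1) and rescaling, the reduction is of the form $\varphi_y$. So the fibre of $x\mapsto Q_x$ over $Q$ is a nonempty scheme, and it has a point over $\bar k$.

Finally we descend to $k$. As $Q$ vanishes on a $5$-dimensional subspace defined over $k$, we can write $Q=q\circ\varphi$ over $k$ in the same way. Compare $\varphi$ with a solution over $\bar k$, and compose it with a reflection if necessary. This gives $E_+(\varphi)\neq0$ over $\bar k$, and hence over $k$. By Lemma \ref{lem:E}(1) there is a four-tuple $y$ over $k$ with $\varphi_y=c\varphi$ and $c\in k^*$. Choose an even $g$ with $\nu(g)=c^{-1}$. Then $\varphi_{gy}=\bar g\varphi$, so $Q_{gy}=Q$.
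\end{proof}

If $k$ is finite, the condition on the $5$-dimensional subspace follows from the other two. Indeed, the fibre over $Q$ is one orbit of a connected group over $\bar k$, so it has a rational point by Lang's theorem.

\begin{thebibliography}{99}

\bibitem{chev} C. Chevalley, \emph{The algebraic theory of spinors}, Columbia University Press, 1954.

\bibitem{cp} M. C. Clarke and A. Premet, The Hesselink stratification of nullcones and base change, \emph{Invent. Math.} 191 (2013), 631--669.

\bibitem{dk} H. Derksen and G. Kemper, \emph{Computational invariant theory}, Springer, 2002.

\bibitem{dw} H. Derksen and J. Weyman, Generalized quivers associated to reductive groups, \emph{Colloq. Math.} 94 (2002), 151--173.

\bibitem{gej} W. A. de Graaf, A. Elashvili and M. Jibladze, A classification of four-tuples of spinors of a ten dimensional space, arXiv:2512.19257.

\bibitem{hs} D. F. Holt and N. Spaltenstein, Nilpotent orbits of exceptional Lie algebras over algebraically closed fields of bad characteristic, \emph{J. Austral. Math. Soc. Ser. A} 38 (1985), 330--350.

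\bibitem{jantzen} J. C. Jantzen, Nilpotent orbits in representation theory, in \emph{Lie theory}, Progr. Math. 228, Birkh\"auser, 2004, 1--211.

\bibitem{km} G. Kemper and G. Malle, The finite irreducible linear groups with polynomial ring of invariants, \emph{Transform. Groups} 2 (1997), 57--89.

\bibitem{kempf} G. R. Kempf, Instability in invariant theory, \emph{Ann. of Math.} 108 (1978), 299--316.

\bibitem{kuz} A. Kuznetsov, On linear sections of the spinor tenfold, I, arXiv:1801.00037.

\bibitem{levy} P. Levy, Vinberg's $\theta$-groups in positive characteristic and Kostant--Weierstrass slices, \emph{Transform. Groups} 14 (2009), 417--461.

\bibitem{ls} M. W. Liebeck and G. M. Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Math. Surveys Monogr. 180, Amer. Math. Soc., 2012.

\bibitem{lm} Y. Liu and L. Manivel, On linear sections of the spinor tenfold II, arXiv:2504.21056.

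\bibitem{pt} A. Premet and A. R. Thomas, Hesselink strata and closure orders in exceptional groups and Lie algebras, arXiv:2612.30192.

\bibitem{rich} R. W. Richardson, On orbits of algebraic groups and Lie groups, \emph{Bull. Austral. Math. Soc.} 25 (1982), 1--28.

\bibitem{serre} J.-P. Serre, Groupes finis d'automorphismes d'anneaux locaux r\'eguliers, \emph{Colloque d'alg\`ebre (Paris, 1967)}, Exp. 8.

\bibitem{vinberg} E. B. Vinberg, The Weyl group of a graded Lie algebra, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 40 (1976), 488--526.

\bibitem{elashvin} E. B. Vinberg and A. G. Elashvili, A classification of the three-vectors of nine-dimensional space, \emph{Trudy Sem. Vektor. Tenzor. Anal.} 18 (1978), 197--233.

\end{thebibliography}

\end{document}
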